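\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\gz}{\mathfrak g_{\bar 0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Integer and half-integer weights for queer Lie superalgebras]
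{Reduction of integer weights to half-integer weights for queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an integer weight $\mu$ of $\mf q(n)$ stable if $L(\mu)$ occurs in no Verma module whose highest weight has a zero coordinate. Every weight with all $|\mu_a|\ge n$ is stable. We prove that the Serre quotient of the BGG category defined by the stable weights is equivalent to a Serre quotient of the category of half-integer weight modules. The Verma multiplicities of stable weights, of any atypicality, are therefore given by Webster's orthodox basis of type $C$. We also show that they are not given by his orthodox basis of type $B$, already for $\mf q(4)$.
\end{abstract}

\keywords{Queer Lie superalgebra, BGG category, irreducible character, categorical action, orthodox basis}
\subjclass[2020]{17B10}
\maketitle

\section{Introduction}

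\subsection{}
The characters of the finite-dimensional irreducible modules over $\mf g=\mf q(n)$ are known from \cite{PS,Br}. For the whole BGG category $\mc O$, Chen \cite{Ch} reduced the character problem to three families of blocks. They are now called type $A$ (coordinates in $\pm z+\Z$ with $2z\notin\Z$), type $B$ (integer weights) and type $C$ (half-integer weights). Brundan and Davidson settled two of the families. Type $A$ blocks are equivalent to blocks of general linear Lie superalgebras \cite{BD1}. The multiplicities in type $C$ blocks are given by Webster's orthodox basis of type $C$ \cite{BD2}, as conjectured in \cite{CKW}. For integer weights, the conjecture of \cite{Br} was refuted by computations of Tsuchioka (see \cite{BD1,CKW}).

In this paper we carry the reduction a step further, from type $B$ to type $C$. We write $[M:L(\mu)]$ for the number of composition factors of $M$ isomorphic to $L(\mu)$ up to parity. Put $\Lambda^\times=(\Z\setminus\{0\})^n$. For a real weight $\la$ without zero coordinates, let
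\[
\la^s=(\la_1+s\sgn\la_1,\ \dots,\ \la_n+s\sgn\la_n).
\]
Throughout, $s$ is one of $-\hf,0,\hf,1,\dots$. The map $\la\mapsto\la^{-1/2}$ is a bijection from $\Lambda^\times$ onto the half-integer weights.

We call $\mu\in\Z^n$ \emph{stable} if $[M(\la):L(\mu)]=0$ for every $\la$ having a zero coordinate. A combinatorial description is given in Proposition~\ref{stable}. In particular, $\mu\in\Lambda^\times$ is stable if
\begin{equation}\label{suff}
|\mu_a|>\begin{cases}\#\{b>a\mid \mu_b>0\}&\text{whenever }\mu_a<0,\\
\#\{b<a\mid \mu_b<0\}&\text{whenever }\mu_a>0.\end{cases}
\end{equation}
This holds when all $|\mu_a|\ge n$, however singular or atypical $\mu$ may be. Our first main result is the following. For even $n$, its last assertion refers to the Clifford twist of $\mc O$ defined in Section~\ref{cats}.

\begin{thm}\label{main}
Let $\mu$ be stable. Then $L(\mu^s)$ occurs only in Verma modules $M(\la^s)$ with $\la\in\Lambda^\times$, and
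\[
[M(\la):L(\mu)]=[M(\la^s):L(\mu^s)]\qquad\text{for all }\la\in\Lambda^\times .
\]
Moreover, the Serre quotient of $\mc O$ whose simple objects are the $L(\mu^s)$, with $\mu$ stable, is independent of $s$ up to equivalence.
\end{thm}

Let $D_0=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$ be the Weyl denominator of $\mf{gl}(n)$.

\begin{cor}\label{char}
Let $\la\in\Z^n$ with all $|\la_a|\ge n$, and write $D_0\ch L(\la)=\sum_\gamma a_\gamma e^\gamma$. The sum is finite, the weights occurring in it have no zero coordinate, and $D_0\ch L(\la^s)=\sum_\gamma a_\gamma e^{\gamma^s}$.
\end{cor}

Taking $s=-\hf$ and using \cite{BD2}, we obtain these integer weight multiplicities and characters from the orthodox basis of type $C$. Weights with one zero coordinate and the others large are added in Proposition~\ref{onezero}. We do not determine the multiplicities of the remaining integer weights.

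The closest earlier result is due to Cheng and Kwon \cite{CK}. Using the algorithm of Penkov and Serganova, they showed that the same shift by $\hf$ matches the multiplicities in Euler characteristics for \emph{finite-dimensional} modules.

\subsection{}
Let $d^B_{\la\mu}$ and $d^C_{\la\mu}$ be the multiplicities of the standard module $\Delta(\la)$ in the projective module $P(\mu)$ over Webster's algebras \cite{W1,W2} for the $n$th tensor power of the natural module of type $B$ and of type $C$. They are the coefficients of the orthodox bases at $q=1$. The result of \cite[Section 4]{BD2} reads
\begin{equation}\label{BD}
[M(\la^{-1/2}):L(\mu^{-1/2})]=d^C_{\la\mu}\qquad(\la,\mu\in\Lambda^\times).
\end{equation}
Thus the conjecture for half-integer weights is repaired by replacing the canonical basis with the orthodox basis. One may hope to repair the conjecture of \cite{Br} in the same way, using $d^B_{\la\mu}$; compare \cite[Conjecture 5.12 and Appendix A]{CKW}. Our second main result shows that this fails, even arbitrarily far from zero.

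\begin{thm}\label{counter}
Let $n=4$ and $r\ge3$. For $\mu=(r,r,-r,-r)$ and $\zeta=(-r-1,r+1,-r-1,r+1)$ we have
\[
[M(\mu):L(\zeta)]=d^C_{\mu\zeta}=4,\qquad d^B_{\mu\zeta}=3 .
\]
\end{thm}

It is pointed out in \cite{BD1} that the categorical action on integer weight blocks is of \emph{odd} type $B$; see also \cite{BS}. By Theorem~\ref{counter}, the difference between odd and even type $B$ is visible in the multiplicities.

\subsection{}
Section~\ref{prelim} constructs, for each $s$, a categorical action of type $A$ by translation functors that keep coordinates away from zero. In Section~\ref{equiv} we reconstruct the projective covers of stable weights from this action and one regular typical block. The reconstruction adapts the double centralizer method of \cite{So,LW,BLW}, and it proves Theorem~\ref{main}. One sign enters the data, and in Section~\ref{compare} we show that this sign differs for Webster's algebras of types $B$ and $C$. This leads to Theorem~\ref{counter}.

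\section{Preliminaries}\label{prelim}

\subsection{Categories of modules}\label{cats}
We use the standard Borel subalgebra of $\mf g$, with positive roots $\ep_a-\ep_b$ $(a<b)$ and Weyl group $W=\mf S_n$. Let $\rho$ be the Weyl vector of $\gz=\mf{gl}(n)$, and let $\Gamma$ be the multiset of weights of the simple $\gz$-module of highest weight $\rho$. Then
\begin{equation}\label{chM}
\ch M(\la)=d_\la e^\la D_1/D_0,\qquad D_1=\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})=\sum_{\gamma\in\Gamma}e^\gamma ,
\end{equation}
where $d_\la=\dim M(\la)_\la$ depends only on the number of zero coordinates of $\la$. The coordinates of elements of $\Gamma$ have absolute value at most $(n-1)/2$. If $L(\mu)$ occurs in $M(\la)$, the central characters of $\gz$ give $\mu+\rho\in W(\la+\Gamma)$. Hence
\begin{equation}\label{range}
[M(\la):L(\mu)]\ne0\ \Longrightarrow\ \max_a|\la_a-\mu_{w(a)}|\le n-1\ \text{ for some }w\in W.
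\end{equation}
For real $\la$ put $\wt\la=\sum_a\sgn(\la_a)\epsilon_{|\la_a|}$, where the $\epsilon_j$ are free generators. Two real weights have the same central character if and only if they have the same $\wt$ \cite[Theorem 2.48]{CW}. In particular, the parity of the number of zero coordinates is constant on blocks.

Let $U=U(\mf g)$ for odd $n$. For even $n$, let $U$ be the tensor product of $U(\mf g)$ with the Clifford superalgebra on one generator; this is the Clifford twist. Let $\mc C$ be the category, with even morphisms, of $U$-supermodules that restrict to objects of $\mc O$ and whose composition factors have integer or half-integer highest weights with an even number of zeros. It has enough projectives, and its objects have finite length.

We keep the notation $M(\la),L(\la)$ for the Verma and simple modules in $\mc C$, and write $P(\la)$ for projective covers. For even $n$ the twist doubles $M(\la)$ and $L(\la)$, so it does not change $[M(\la):L(\mu)]$. In $\mc C$ we have $L(\la)\cong\Pi L(\la)$ and $\End L(\la)=\C$. Thus the Grothendieck group of $\mc C$ embeds in the group of characters.

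\subsection{Translation functors}
Let $V=\C^{n|n}$. The affine Sergeev superalgebra, with polynomial generators $x_r$, Clifford generators $c_r$ and Coxeter generators $t_r$, acts naturally on $V^{\otimes d}\otimes M$ \cite[Theorem 7.4.1]{HKS}. For $d=1$ we need the following facts from \cite[Section 3]{BD1}; their proofs do not use the restriction on weights imposed there.
\begin{itemize}
\item The odd automorphism $c$ anticommutes with $x$.
\item The left and right mates of $x$ on $V^*\otimes-$ agree.
\item The module $V\otimes M(\la)$ has an $x$-stable filtration whose $a$th section is induced from $V_{\ep_a}\otimes M(\la)_\la$. On this section $x^2=\la_a(\la_a+1)$.
\end{itemize}

Fix $s$. For $i\ge1$, let $F_i$ be the generalized eigenspace of $x$ on $V\otimes-$ for the positive eigenvalue $\sqrt{(i+s)(i+s+1)}$. It has a biadjoint $E_i$, which is a summand of $V^*\otimes-$. Since $c$ interchanges opposite eigenspaces,
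\begin{equation}\label{action}
\begin{split}
\ch F_iM(\la)&=\sum_{a:\ \la_a\in\{i+s,\,-i-1-s\}}\ch M(\la+\ep_a),\\
\ch E_iM(\la)&=\sum_{a:\ \la_a\in\{i+1+s,\,-i-s\}}\ch M(\la-\ep_a).
\end{split}
\end{equation}
On $F=\bigoplus_iF_i$ put $u=\sqrt{x^2+1/4}$, taking the positive branch. The nilpotent endomorphism $y=u-(i+s+\hf)$ of $F_i$ is called the \emph{dot}. The next lemma is the simplest instance of the change of variables of \cite{KKT}, also used in \cite{BD1,BD2}.

\begin{lem}\label{cat}
For every $N$, the functors $E_i,F_i$ $(1\le i<N)$ define a categorical $\mf{sl}_N$-action on $\mc C$ with dot $y$. The parameters of the quiver Hecke algebra do not depend on $s$.
\end{lem}

\begin{proof}
Nazarov's intertwiners
\[
\Phi_r=t_r(x_r^2-x_{r+1}^2)+(x_r+x_{r+1})+c_rc_{r+1}(x_r-x_{r+1})
\]
satisfy the braid relations, interchange $x_r$ and $x_{r+1}$, and commute with the other $x_j$. Moreover $\Phi_r^2=2x_r^2+2x_{r+1}^2-(x_r^2-x_{r+1}^2)^2$; see \cite[Section 14.8]{Kl}. In terms of the $u_r$,
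\[
\Phi_r^2=\bigl(1-(u_r-u_{r+1})^2\bigr)g_r^2,\qquad g_r=\sqrt{(u_r+u_{r+1})^2-1}.
\]

Complete the affine Sergeev superalgebra at the signed permutations of a $d$-tuple of the above eigenvalues. Let $e$ be the idempotent on which all $x_r$ have positive eigenvalues. It commutes with $\Phi_r$, and $ec_rc_{r+1}e=0$. The eigenvalues of $u_r$ exceed $\hf$, so $g_r$ is invertible.

The elements $\phi_r=e\Phi_rg_r^{-1}$ satisfy the braid relations, permute the $u_j$, and have square $1-(u_r-u_{r+1})^2$. These are the relations of the intertwiners of the degenerate affine Hecke algebra. So the relations of that algebra hold, after localization, for the $u_r$ and
\[
\sigma_r=(\phi_r-e)(u_r-u_{r+1})^{-1}
=et_re\,\frac{u_r+u_{r+1}}{g_r}+\frac{x_r+x_{r+1}-g_r}{g_r(u_r-u_{r+1})}\,e .
\]
The last fraction is regular, because $g_r=2x_r$ when $u_r=u_{r+1}$. The completed algebra is free over the completed polynomial ring, so the relations hold before localization.

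Thus the degenerate affine Hecke algebra acts on $F^d$, and $u-s-\hf$ has eigenvalue $i$ on $F_i$. Together with biadjointness and \eqref{action}, this is the definition of a categorical action in \cite[Section 5.3]{R1}. The passage to quiver Hecke algebras in \cite{BK,R1} takes the nilpotent part of $u$ to the dot.
\end{proof}

\subsection{Categorical actions}
We use three general facts about categorical actions.

\smallskip\noindent{\bf (A1)} If $|i-j|>1$, then $F_iF_j\cong F_jF_i$ compatibly with dots. If $|i-j|=1$ and $F_jM=0$, then the two dots on $F_jF_iM$ are equal. Indeed, their difference is up to sign a double crossing, which factors through $F_iF_jM$.

\smallskip\noindent{\bf (A2)} Suppose that a monic polynomial $p(z)$ of degree $d$, with coefficients in the centre of $\End M$, annihilates the dot on $F_iM$. Then $p(z)=\prod_{r=1}^d(z-y_r)$ on $F_i^dM$. Indeed, the difference has central coefficients, has degree less than $d$, and vanishes at $y_1$. The nil-Hecke algebra is a matrix algebra over its centre, and $1,y_1,\dots,y_1^{d-1}$ belong to a basis over the centre. Both properties survive base change and passage to quotients.

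\smallskip\noindent{\bf (A3)} Let $T$ be an object of weight $\Lambda$ killed by all $E_i$, with $A=\End T$ commutative. Then there are monic polynomials $p_i\in A[z]$ of degree $\langle h_i,\Lambda\rangle$ annihilating the dots on $F_iT$, with the following property. The additive, idempotent complete subcategory generated from $T$ by the $E_i$ and $F_i$ is equivalent to the category of finitely generated projective modules over the cyclotomic quiver Hecke $A$-algebra defined by the $p_i$. The equivalence respects the action, including dots. This is Rouquier's theorem \cite[Section 5.1]{R1}, \cite[Theorem 4.25]{R2}, which rests on \cite{KK}; see also \cite[Section 3]{W1}.

\subsection{Projective modules and traceless tensors}
For a projective $P\in\mc C$, put
\[
[P]=\sum_\la\dim\Hom(P,M(\la))\,v_\la ,
\]
where the $v_\la$ are formal symbols. The sum is finite by \eqref{range}. The class $[P(\mu)]=\sum_\la[M(\la):L(\mu)]v_\la$ is $v_\mu$ plus lexicographically larger terms, so $[P]$ determines $P$. By adjunction, $[F_iP]=f_i[P]$ and $[E_iP]=e_i[P]$, where $f_i,e_i$ act on the $v_\la$ by the rules \eqref{action}.

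Let $\TT$ be the complex span of the $v_\la$ with $\la\in\Lambda^\times$. We identify $v_{\la^s}$ with $v_\la$. This respects the operators $e_i,f_i$ and the lexicographic order. Call $\sum c_\la v_\la\in\TT$ \emph{traceless} if
\[
\sum_{r\ge1}(-1)^rc_{(\dots,r,\dots,-r,\dots)}=0=\sum_{r\ge1}(-1)^rc_{(\dots,-r,\dots,r,\dots)}
\]
for every pair of positions and every choice of the other coordinates.

Let $m+k=n$, and let $\TT_{m,N}$ be the span of the $v_\la$ with $m$ positive coordinates and all $|\la_a|\le N$. As a $\mf{gl}_N$-module, it is a direct sum of copies of $(\C^N)^{\otimes m}\otimes(\C^{N*})^{\otimes k}$, and the sums above are the contractions. For $N\ge n$, the simple constituents of its traceless part have highest weights given by pairs of partitions of $m$ and $k$ \cite[Theorem 1.1]{Ko}. Each of them has $(1^m,0^{N-n},(-1)^k)$ as a weight. Hence:

\smallskip\noindent{\bf (T)} Let $v_\nu\in\TT_{m,N}$ with the $|\nu_a|$ distinct. The traceless part of $\TT_{m,N}$ is generated by the weight space $\TT_\nu=\sum_w\C v_{w\nu}$, and each of its nonzero submodules meets $\TT_\nu$.

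\section{Equivalences and Reductions for Stable Weights}\label{equiv}

In this section we fix $m+k=n$ and put
\[
\nu=(2m,\,2m-2,\,\dots,\,2,\,-2m-2,\,-2m-4,\,\dots,\,-2n).
\]

\subsection{A regular typical block}
Let $\eta=\nu^s$. The simple modules with the central character of $\eta$ are the $L(w\eta)$, $w\in W$. Let $\mc C_\eta$ be the corresponding summand of $\mc C$. Let $M_0(\gamma)$ be the Verma module of $\gz$ with highest weight $\gamma-\rho$, and let $\mc O^0$ be the block of $M_0(\eta+\rho)$.

We recall Soergel's results \cite{So}. Expanding the Harish-Chandra homomorphism at $\eta+\rho+\xi$ identifies the completed centre of $U(\gz)$ with $\C[[\xi_1,\dots,\xi_n]]$. This identifies the endomorphism algebra of the antidominant projective $Q_0\in\mc O^0$ with the coinvariant algebra $C=\C[\xi]/(\C[\xi]^W_+)$. The functor $\Hom(Q_0,-)$ is fully faithful on projectives and kills no nonzero submodule of a projective. It takes the wall-crossing functors to $C\otimes_{C^{s_a}}-$. The $C$-modules obtained from projectives, called Soergel modules, and the corresponding Verma multiplicities do not depend on $\eta$.

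The existence of the following equivalence is due to Frisk and Mazorchuk \cite{FM}. We include a proof because we need to compute the dots.

\begin{lem}\label{typical}
There is an equivalence $\Theta:\mc O^0\to\mc C_\eta$ with $\ch\Theta M_0(w(\eta+\rho))=\ch M(w\eta)$. If $F_j$ is the functor that raises the coordinate $\eta_a$, then the dot on $F_j\Theta Q_0$ is $\sgn(\nu_a)F_j\Theta(\xi_a)$.
\end{lem}

\begin{proof}
Let $G:\mc C_\eta\to\mc O^0$ take $M$ to the block component of $M_{\bar0}$. Its left adjoint $I$ is a component of $U\otimes_{U(\gz)}-$. Both functors are exact. Since $\eta$ is strictly decreasing, comparison of norms shows that $w\eta+\gamma\in W(\eta+\rho)$ with $\gamma\in\Gamma$ forces $\gamma=w\rho$. With $d=2^{\lfloor n/2\rfloor}$, formula \eqref{chM} and the PBW theorem give
\[
\ch GM(w\eta)=d\ch M_0(w(\eta+\rho)),\qquad \ch IM_0(w(\eta+\rho))=d\ch M(w\eta).
\]
The functor $GI$ is a projective functor, so $GI\cong\Id^{\oplus d^2}$ by \cite{BG}. By adjunction, $IM_0(\eta+\rho)\cong P(\eta)^{\oplus d}$, and its endomorphism algebra has dimension $d^2$.

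Now $\End I\cong\Hom(\Id,GI)$ is free of rank $d^2$ over the centre of $\mc O^0$, which is local. Evaluation at $M_0(\eta+\rho)$ therefore maps $\End I$ onto the algebra of $d\times d$ matrices, with nilpotent kernel. Lifting matrix units, we get $I\cong\Theta^{\oplus d}$. The right adjoint $\Theta^*$ is exact, and $\Theta^*\Theta\cong\Id$ by the Krull--Schmidt theorem. So $\Theta$ is fully faithful. Also $\Theta^*$ is bijective on Grothendieck groups, hence faithful. Thus $\Theta$ is an equivalence.

To compute the dot, deform $Q_0$ over $R=\C[[\tau_1,\dots,\tau_n]]$ as in \cite{So}. The deformation $\widetilde Q_0$ has weight spaces free of finite rank over $R$, and $I$ and $F_j$ extend to such modules by lifting idempotents. Over the algebraic closure of the fraction field, $\widetilde Q_0$ becomes a direct sum of modules $M_0(w(\eta'+\rho))$ with $\eta'=\eta+w^{-1}\tau$. On such a summand, $\eta+\xi$ acts as $\eta'$. The functor $I$ takes it to a direct sum of copies of $M(w\eta')$.

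Only one section of $V\otimes M(w\eta')$ contributes to $F_jM(w\eta')$, and there $x^2=\eta'_a(\eta'_a+1)$. Hence $x^2=(\eta_a+\xi_a)(\eta_a+\xi_a+1)$ on the torsion-free module $F_jI\widetilde Q_0$, and so on $F_j\Theta Q_0$. This says that $u=|\eta_a+\hf|+\sgn(\eta_a)\xi_a$.
\end{proof}

\subsection{Equivalence using translation functors}
Fix an even integer $N\ge 4n+4$. A \emph{word} is a composite $X$ of functors $E_i,F_i$ with $1\le i<N$, and $X^*$ denotes its adjoint. Let $\mc P^s$ be the category of direct summands of sums of modules $XP_0$, where $P_0\in\mc C_\eta$ is projective. Let $\mc T^s\subset\mc P^s$ be defined in the same way from the single module $Q=\Theta Q_0$.

We have $\End Q=C$ and $[Q]=\sum_wv_{w\nu}$. Each $[XQ]$ is invariant under permutation of coordinates. It follows that every object of $\mc T^s$ lying in $\mc C_\eta$ is a sum of copies of $Q$.

\begin{lem}\label{Tlem}
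There is an equivalence $\mc T^0\to\mc T^s$ that commutes with the $E_i$ and $F_i$, takes $Q$ to $Q$, and induces the identity on $C$.
\end{lem}

\begin{proof}
Let $\kappa=(1^m,(-N)^k)$. Define the $a$th \emph{segment} to be the sequence $(1,2,\dots,\nu_a-1)$ for $a\le m$, and $(N-1,N-2,\dots,|\nu_a|)$ for $a>m$. Let $\mathbf i$ be the concatenation of the segments for $a=1,\dots,n$, and let $F_{\mathbf i}$ apply the corresponding functors in this order. It moves the coordinates of $\kappa$ to those of $\nu$, one at a time. The coefficient of $v_{w\nu}$ in $f_{\mathbf i}v_{\kappa'}$, for $\kappa'\in W\kappa$, is $1$ if $\kappa'=w\kappa$ and $0$ otherwise.

(1) \emph{A highest weight object.} Let $T$ be an indecomposable summand of $F_{\mathbf i}^*Q$. Since $F_{\mathbf i}T$ is a sum of copies of $Q$, all $v_{\kappa'}$ have the same coefficient in $[T]$. The leading coefficient is $1$, so $[T]=\sum_{\kappa'\in W\kappa}v_{\kappa'}$. Therefore
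\[
F_{\mathbf i}T\cong Q,\qquad F_{\mathbf i}^*Q\cong T^{\oplus m!k!},\qquad E_iT=0\quad(1\le i<N).
\]
By adjunction, $A=\End T$ has dimension $\binom nm$. The exact functor $F_{\mathbf i}$ is injective on the Grothendieck group of the block of $T$, hence faithful there. So it embeds $A$ in $C$. By (A3), $\mc T^s$ is determined by $A$ and two polynomials $p_1,p_{N-1}$, of degrees $m$ and $k$.

(2) \emph{The dots on $F_{\mathbf i}T$.} We claim that every dot in the $a$th segment is $\sgn(\nu_a)\xi_a$. Let $F_j$ be as in Lemma~\ref{typical}. It is faithful on $\mc C_\eta$, so we may work in $F_jF_{\mathbf i}T$. The letter $j$ differs by at least $2$ from all letters of later segments, so it can be moved to the end of the $a$th segment. Let $i,i'$ be consecutive letters of this prolonged segment. By \eqref{action}, $F_{i'}$ kills the module to which $F_i$ is applied. By (A1), all dots in the prolonged segment are equal, and Lemma~\ref{typical} proves the claim.

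(3) \emph{The polynomials.} Consider $H=\End(\bigoplus_{\mathbf j}F_{\mathbf j}T)$, where $\mathbf j$ runs over the rearrangements of $\mathbf i$. It is a matrix algebra over $C$, because each $F_{\mathbf j}T$ is a sum of copies of $Q$. By (A3), the coefficients of $p_1(z)-\prod_r(z-y_r)$ are central in $H$, where $y_r$ runs over the dots of the $m$ letters $1$.

By (A2), these coefficients vanish on $F_{\mathbf j}T$ when $\mathbf j$ begins with $1^m$. One such module is nonzero: sort the letters of the first $m$ segments increasingly. Hence the coefficients vanish in $H$. We evaluate on $F_{\mathbf i}T$, and argue likewise for the letter $N-1$, to get
\[
p_1(z)=\prod_{a\le m}(z-\xi_a),\qquad p_{N-1}(z)=\prod_{a>m}(z+\xi_a).
\]
The coefficients of these polynomials generate $C^{\mf S_m\times\mf S_k}$, which has dimension $\binom nm$. So $A=C^{\mf S_m\times\mf S_k}$.

These data do not depend on $s$, and (A3) gives the equivalence. It respects dots, so by (2) it is the identity on $C$.
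\end{proof}

\begin{prop}\label{Pprop}
There is an equivalence $\Psi:\mc P^0\to\mc P^s$ commuting with the $E_i$ and $F_i$. Suppose that $P$ is a summand of $XP_0$, where $P_0\in\mc C_\nu$ is projective and $X$ involves only indices $i<N/2$. Then $[\Psi P]=[P]$.
\end{prop}

\begin{proof}
Let $\widehat{\mc T}^s$ be the category of contravariant linear functors from $\mc T^s$ to vector spaces. A word $X$ acts on it by precomposition with $X^*$, and adjoint words act by adjoint functors. Define $\VV:\mc P^s\to\widehat{\mc T}^s$ by $\VV P=\Hom(-,P)$. By adjunction, $\VV$ commutes with words.

The functor $\VV$ is faithful. Indeed, let $K$ be a nonzero submodule of some $XP_0$. The adjoint map $X^*K\to P_0$ has nonzero image, and this image receives a nonzero map from $Q$. Since $Q$ is projective, $\Hom(XQ,K)=\Hom(Q,X^*K)\ne0$. Now take $K$ to be the image of a given morphism and use that $XQ$ is projective.

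For $P'\in\mc P^s$, Soergel's theorem gives the middle isomorphism in
\[
\Hom(XP_0,P')\cong\Hom(P_0,X^*P')\cong\Hom(\VV P_0,\VV X^*P')\cong\Hom(\VV XP_0,\VV P').
\]
By comparison of dimensions, $\VV$ is fully faithful. Its essential image consists of the summands of sums of objects $XD$, where $D$ is a Soergel module over $\End Q=C$. By Lemma~\ref{Tlem}, this category does not depend on $s$. We obtain $\Psi$, and it preserves the classes of the projectives in $\mc C_\nu$.

For the last assertion, put $\delta=[P]-[\Psi P]$. Both classes are bounded coefficientwise by $[XP_0]$, so $\delta\in\TT_{m,N/2}$. Since $\Psi$ commutes with words, the $\mf{sl}_N$-module generated by $\delta$ meets $\TT_\nu$ trivially. Let $Z\in\mf{sl}_N$ be the sum of the matrix units in positions $(r+N/2,r)$. On $\TT_{m,N/2}$, the operator $Z^m/m!$ adds $N/2$ to every positive coordinate. It is injective, and its image is traceless. By (T) we have $Z^m\delta=0$, so $\delta=0$.
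\end{proof}

\subsection{Description of stable weights}

\begin{lem}\label{half}
Let $\alpha=\ep_a-\ep_b$ with $a<b$, and let $\la\in\Z^n$ satisfy $\la_a+\la_b=0$. There is a module in $\mc O$ whose character is a positive multiple of $\ch M(\la)/(1+e^{-\alpha})$ and whose composition factors all occur, up to parity, in $M(\la)$.
\end{lem}

\begin{proof}
First let $\la'$ satisfy $\la'_a+\la'_b=0$, and suppose that no other number $\la'_c\pm\la'_{c'}$ $(c\neq c')$ or $2\la'_c$ is an integer. We claim that
\begin{equation}\label{generic}
\ch L(\la')=\ch M(\la')/(1+e^{-\alpha}).
\end{equation}
For simple $\alpha$, this follows from the case of $\mf q(2)$ \cite[Example 4.11]{Ch} by parabolic induction \cite[Theorem 3.6]{Ch}. For a simple root $\beta\ne\alpha$, the twisting functor $T_\beta$ is an equivalence \cite[Theorem 3.1]{Ch}. It commutes with restriction to $\gz$, so it acts on $D_0\ch$ by the reflection $s_\beta$. It therefore carries \eqref{generic} for $(\la',\alpha)$ to \eqref{generic} for $(s_\beta\la',s_\beta\alpha)$. This proves the claim.

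Now take $\la'=\la+\tau\delta$ over $R=\C[[\tau]]$, with $\delta$ generic subject to $\delta_a+\delta_b=0$. Let $\widetilde M$ be induced from $U(\mf h)\otimes_{U(\mf h_{\bar0})}R_{\la'}$, where $\mf h$ is the Cartan subalgebra. The algebraic closure of the fraction field of $R$ is isomorphic to $\C$. Over this field, $\widetilde M$ becomes a direct sum of Verma modules to which \eqref{generic} applies. The image of $\widetilde M$ in the head of this sum has $R$-free weight spaces. Its specialization at $\tau=0$ has the required character, and it is a quotient of a module filtered by copies of $M(\la)$ and $\Pi M(\la)$.
\end{proof}

\begin{prop}\label{stable}
For $\mu\in\Lambda^\times$ with $m$ positive coordinates, the following are equivalent.
\begin{enumerate}
\item The weight $\mu$ is stable.
\item It is the lexicographically smallest weight occurring in some traceless tensor.
\item For $s=0$ and large $N$, the module $P(\mu)$ is a summand of $XP_0$ for some word $X$ and some projective $P_0\in\mc C_\nu$.
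\end{enumerate}
They hold whenever \eqref{suff} holds.
\end{prop}

\begin{proof}
Assume (1), and let $\alpha,\la$ be as in Lemma~\ref{half}. If $[M(\la):L(\mu)]=0$, that lemma gives
\[
\sum_{j\ge0}(-1)^jd_{\la-j\alpha}^{-1}\,[M(\la-j\alpha):L(\mu)]=0 .
\]
Only weights in $\Lambda^\times$ contribute, and $d_{\la-j\alpha}$ is constant on them. The hypothesis on $\la$ holds for $\la_a=0$ by stability, and for $\la_a\gg0$ by \eqref{range}. These two choices show that $[P(\mu)]$ is traceless. This gives (2).

Assume (2). We may take the tensor in $\TT_{m,N}$. By (T), it is a linear combination of classes $[XP_0]$, and hence of the classes of their indecomposable summands. By unitriangularity, one of these summands is $P(\mu)$. This gives (3). Finally, (3) implies (1) because $[XP_0]\in\TT$.

Assume \eqref{suff}, and expand $e^\mu\prod(1+e^{\ep_a-\ep_b})=\sum c_\la e^\la$, where the product is over $a<b$ with $\mu_a\mu_b<0$. All $\la$ that occur have the signs of $\mu$. The factors $1+e^{\ep_a-\ep_b}$ make $\sum c_\la v_\la$ traceless, and its smallest weight is $\mu$.
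\end{proof}

\begin{example}
For $n=2$, the only weight in $\Lambda^\times$ that is not stable is $(-1,1)$. The module $L(-1,1)$ occurs in $M(0,0)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Weights in $\Lambda^\times$ with different $m$ have different central characters, so we may fix $m$. Let $\Sigma$ be a finite set of stable weights. Choose words as in Proposition~\ref{stable}(3), and then take $N$ so large that all their indices are less than $N/2$. By Proposition~\ref{Pprop}, $\Psi P(\mu)$ is an indecomposable projective with class $[P(\mu)]$, for each $\mu\in\Sigma$. Its smallest weight shows that it is $P(\mu^s)$. This proves the assertions on multiplicities.

We also obtain an isomorphism
\[
\End\Bigl(\bigoplus_{\mu\in\Sigma}P(\mu)\Bigr)\cong\End\Bigl(\bigoplus_{\mu\in\Sigma}P(\mu^s)\Bigr)
\]
respecting the idempotents of the summands. The set $Y_\Sigma$ of such isomorphisms is a torsor under a linear algebraic group. For $\Sigma'\supset\Sigma$, the image of $Y_{\Sigma'}$ in $Y_\Sigma$ is a coset of a closed subgroup. These images therefore stabilize as $\Sigma'$ grows, and $\varprojlim Y_\Sigma$ is nonempty. Thus the algebra $\bigoplus_{\mu,\mu'}\Hom(P(\mu^s),P(\mu'^s))$, summed over all stable weights, does not depend on $s$. Its finite-dimensional right modules form the Serre quotient in question.
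\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
Write $\ch L(\la^s)=d_\la\sum_\mu\ell^s_\mu e^\mu D_1/D_0$. Consider the functional $v_\mu\mapsto\ell^s_{\mu^s}$ on $\TT$. Its value on $[XP_0]$ is $\dim\Hom(XP_0,L(\la^s))$, the multiplicity of $P(\la^s)$ in $XP_0$. By Theorem~\ref{main} and (T), its restriction to traceless tensors does not depend on $s$.

By the central characters of $\gz$, the exponents in $D_0\ch L(\la^s)$ lie in $W\la^s+\Gamma$. So they have the form $\gamma^s$ with $\gamma\in w\la+\Gamma$ for some $w$. For $\beta\in\Gamma$, the weight $\gamma-\beta$ differs from $w\la$ by at most $n-1$ in each coordinate, so it has the signs of $w\la$. The coefficient of $e^{\gamma^s}$ is therefore $d_\la$ times the value of our functional on $\sum_{\beta\in\Gamma}v_{\gamma-\beta}$. This tensor is traceless, because $D_1$ is divisible by each $1+e^\alpha$.
\end{proof}

A single zero coordinate can be removed by one more translation. If $\la$ has exactly one zero coordinate, let $\la^+$ be obtained by replacing it with $1$.

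\begin{prop}\label{onezero}
Let $\mu\in\Z^n$ have one zero coordinate, and let the others have absolute value at least $2n$. Then $\mu^+$ is stable, and $L(\mu)$ occurs only in those $M(\la)$ for which $\la$ has exactly one zero coordinate. For such $\la$ we have $[M(\la):L(\mu)]=[M(\la^+):L(\mu^+)]$.
\end{prop}

\begin{proof}
Suppose that $L(\mu)$ or $L(\mu^+)$ occurs in $M(\la)$. By \eqref{range}, exactly one coordinate of $\la$ has absolute value at most $n$. Comparing $\wt$ shows that it is $0$ in the first case and $1$ in the second. This proves the first two assertions.

Work in $\mc O$, and define $[P]$ using $\Hom(P,M(\la)\oplus\Pi M(\la))$. Let $G$ be the component of $V\otimes-$ that adds $\epsilon_1$ to $\wt$. By adjunction and \eqref{chM}, $[GP(\mu)]$ is a positive multiple of $\sum_\la[M(\la):L(\mu)]v_{\la^+}$. Its smallest weight is $\mu^+$, so the whole coefficient of $v_{\mu^+}$ comes from summands $P(\mu^+)$ and $\Pi P(\mu^+)$. Hence $[M(\la^+):L(\mu^+)]\le[M(\la):L(\mu)]$. The same argument for $G^*P(\mu^+)$ gives the opposite inequality.
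\end{proof}

\section{Comparison of the Orthodox Bases of Types $B$ and $C$}\label{compare}

\subsection{Tensor product algebras}
Consider the Lie algebra of type $B_N$ or $C_N$, with nodes $0,1,\dots,N-1$ and $N$ large. Its natural module has basis $v_j$ for $0<|j|\le N$, together with $v_0$ in type $B$. The operators $e_i,f_i$ with $i\ge1$ act as before. We have $f_0v_{-1}=v_1$ in type $C$, and $f_0^{(2)}v_{-1}=v_1$ in type $B$. Let $\mc W$ be the category of finite-dimensional modules over Webster's complex algebra for the $n$th tensor power. In this section $L(\la)$ and $P(\la)$ denote objects of $\mc W$, unless stated otherwise.

After rescaling dots, the defining polynomials are, up to sign, $Q_{ji}(z,y)=z-y$ for adjacent $i,j\ge1$, and
\[
Q_{10}(z,y)=z-y^2\ \text{ in type }B,\qquad Q_{10}(z,y)=z^2-y\ \text{ in type }C.
\]
For $i\ge1$, mark a coordinate of $\la$ with $\mathtt f$ if it is $i$ or $-i-1$, and with $\mathtt e$ if it is $i+1$ or $-i$. We use the following known properties.

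\smallskip\noindent{\bf (W1)} Projectives have graded standard filtrations, which define their classes in the quantum tensor power. The indecomposable projectives have bar-invariant classes $[P(\mu)]=v_\mu+(\text{larger terms})$. The operator $f_i$ raises an $\mathtt f$ with coefficient $q^{\#\mathtt f-\#\mathtt e}$, counting marks to its right. The operator $e_i$ lowers an $\mathtt e$ with coefficient $q^{\#\mathtt e-\#\mathtt f}$, counting marks to its left. There is a duality that fixes the simple modules and commutes with $E_i,F_i$. See \cite[Sections 4--5]{W1}; the conventions are those of \cite[Section 2]{BD2}.

\smallskip\noindent{\bf (W2)} Repeatedly cancel adjacent pairs $\mathtt{ef}$ of marks. If $d$ marks $\mathtt f$ survive, then $\End F_iL(\la)=\C[y]/(y^d)$. For $d>0$, the socle of $F_iL(\la)$ is simple, and it is obtained by raising the rightmost surviving $\mathtt f$. The same holds for $E_i$ and the leftmost surviving $\mathtt e$. See \cite[Theorem 7.2]{LW} and \cite[Proposition 5.20]{CR}.

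\smallskip\noindent{\bf (W3)} For $j\ge1$, the dotted bubbles of colour $j$ on a module $M$ of weight $\gamma$ form a series $z^{\langle h_j,\gamma\rangle}(1-b_jz^{-1}+\cdots)$ with central coefficients. Passing to $F_iM$ multiplies it by $(z-y)^{-2}$ if $i=j$, and by $Q_{ji}(z,y)$ otherwise. If $E_jM=0$, the series is a polynomial that annihilates the dot on $F_jM$. These are the bubble slide and curl relations of \cite[Section 3]{KL} and \cite[Section 2]{W1}.

\smallskip
Put $\varsigma=1$ in type $B$ and $\varsigma=-1$ in type $C$. Call $\nu\in\Lambda^\times$ \emph{regular} if it is decreasing and the $|\nu_a|\le N$ are distinct. Let $\mc W_\nu$ be the block of $L(\nu)$.

\begin{lem}\label{sign}
For regular $\nu$ there is an equivalence $\mc O^0\cong\mc W_\nu$ matching $M_0(w(\eta+\rho))$ with $\Delta(w\nu)$ in the Grothendieck groups. The graded classes $[P(w\nu)]$ form the Kazhdan--Lusztig basis, and on $\mc W_\nu$ we have
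\begin{equation}\label{bub}
b_j=\sum_a\langle h_j,\wt v_{\nu_a}\rangle\,y_a,\qquad
y_a=\begin{cases}\xi_a&\text{if }\nu_a<0,\\ \varsigma\xi_a&\text{if }\nu_a>0.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The part of $\mc W$ without strands of colour $0$ is the tensor product categorification for $\mf{sl}_N$. It is equivariantly equivalent to a sum of blocks of category $\mc O$ for $\mf{gl}(n)$; see \cite[Section 9]{W1} or \cite{LW,BLW}. Between regular blocks, the dot on the functor raising the $a$th coordinate is $\xi_a$. With (W3), this proves the lemma when the $\nu_a$ are negative and well separated.

Let $\nu$ be regular with $d=\langle h_i,\wt\nu\rangle>0$. Then $E_i$ kills $\mc W_\nu$, so $F_i^{(d)}$ is an equivalence onto $\mc W_{\nu'}$, where $\nu'$ is regular and $\wt\nu'=s_i\wt\nu$ \cite[Theorem 6.4]{CR}. It takes $v_{w\nu}$ to $v_{w\nu'}$ with no power of $q$. We use these equivalences to transport the lemma to all regular weights.

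For $i\ge1$, the sum of the dots on $F_i^d$ is $b_i$, by (A2) and (W3). So $b_j$ changes to $b_j-\langle h_j,\alpha_i\rangle b_i$. The right side of \eqref{bub} changes in the same way.

For $i=0$, a coordinate $\nu_a=-1$ becomes $1$. By the previous case, we may assume that no coordinate is $\pm2$. The $b_j$ with $j>1$ do not change, and we must show that $b_1$ changes from $-\xi_a$ to $\varsigma\xi_a$. In type $C$, multiplication by $z^2-y$ leaves $b_1$ unchanged, as required.

In type $B$, the element $b_1$ increases by $x_1^2+x_2^2$, where $x_1,x_2$ are the dots on $F_0^2M$. We can write $M\cong F_1M'$ with $F_0M'=0$, and the dot on $F_1M'$ is $\xi_a$. The double crossing relation gives $x_1^2=F_0^2(\xi_a)$. So $x_1^2$ commutes with the nil-Hecke algebra acting on $F_0^2M$. In that algebra $x_1$ and $x_2$ are conjugate, so $x_2^2=x_1^2$. Thus $b_1$ becomes $-\xi_a+2\xi_a$, as required.
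\end{proof}

\subsection{A multiplicity for $\mf q(4)$}
Let $n=4$, and let $r,\mu,\zeta$ be as in Theorem~\ref{counter}. Put $\nu=(r+2,r,-r+1,-r-1)$ and
\[
P'=P(r,r+2,-r-1,-r+1),\qquad P''=P(-r+1,r+2,-r-1,r).
\]
These projectives of $\mc W_\nu$ correspond to $s_1s_3$ and $s_1s_3s_2$. Let
\[
Y=E_rF_{r-1}F_{r+1}F_r,\qquad X=Y^*\cong E_rF_rE_{r+1}E_{r-1}.
\]

\begin{lem}\label{decomp}
We have $XP''\cong P(\zeta)\oplus P(\mu)^{\oplus c}$ with $c\in\{0,1\}$. The coefficient of $v_\mu$ in $[XP'']$ is $(1+q^2)^2$.
\end{lem}

\begin{proof}
Write $\langle a,b\rangle=v_a\otimes v_b+q\,v_b\otimes v_a$. By Lemma~\ref{sign},
\[
[P'']=\langle -r+1,r+2\rangle\otimes\langle -r-1,r\rangle+q\,\langle r,r+2\rangle\otimes\langle -r-1,-r+1\rangle .
\]
By (W1),
\[
e_{r+1}e_{r-1}[P'']=\sum_{a,b}q^{g(a)+g(b)}\langle a,b\rangle\otimes\langle -b,-a\rangle .
\]
Here $a=-r,-r+1,r-1,r$ with $g(a)=0,1,1,2$, and $b=r+1,r+2$ with $g(b)=0,1$. We now apply $e_rf_r$, recording only the marks for $i=r$.

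Terms without marks are killed. We have $e_rf_r(\mathtt{ef})=\omega$ and $e_rf_r(\mathtt{fe})=q^{-1}\omega$, where $\omega=\mathtt{fe}+q\,\mathtt{ef}$. Terms marked $\mathtt{ef}$ occur in degree at least $1$, and terms marked $\mathtt{fe}$ in degree at least $3$. So all terms with two marks contribute only in positive degree.

The terms with $(a,b)=(-r,r+1)$ are marked $\mathtt{eeff}$, and
\[
e_rf_r(\mathtt{eeff})=\omega\otimes\omega+(q+q^3)\,\mathtt{eeff}.
\]
They contribute $v_\zeta$ and terms of positive degree, none of which has the signs of $\mu$. The terms with $(a,b)=(r,r+1)$ have the signs of $\mu$ and contribute
\[
q^2e_rf_r(\omega\otimes\omega)=(1+q^2)^2\,\mathtt{ffee}+2(q+q^3)\,\omega\otimes\omega+q^2(1+q^2)^2\,\mathtt{eeff},
\]
where $\mathtt{ffee}$ is $v_\mu$.

Thus $[XP'']\equiv v_\zeta+v_\mu$ modulo terms of positive degree. This class is bar-invariant, so the graded multiplicities of the summands of $XP''$ are bar-invariant. A summand $P(\la)$ therefore forces a term of degree at most $0$ in the coefficient of $v_\la$. Hence only $P(\zeta)$ and $P(\mu)$ can occur, each at most once. Since $\zeta$ is smaller than $\mu$, the summand $P(\zeta)$ does occur.
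\end{proof}

\begin{lem}\label{split}
In Lemma~\ref{decomp}, $c=1$ in type $B$ and $c=0$ in type $C$.
\end{lem}

\begin{proof}
Let $K=YL(\mu)\in\mc W_\nu$, so that $c=\dim\Hom(P'',K)$. The Soergel module of $P'$ is $D=\C[\xi_1,\xi_3]/(\xi_1^2,\xi_3^2)$, with $\xi_2=-\xi_1$ and $\xi_4=-\xi_3$. That of $P''$ is $C\otimes_{C^{s_2}}D$. The map $C^{s_2}\to D$ is onto, so all morphisms $P'\to P''$ and $P''\to P'$ are $C$-multiples of the adjunction maps. The composite of these two maps is, up to a nonzero scalar,
\[
\xi_2-\xi_3=-(\xi_1+\xi_3)\in\End P'.
\]

Let $y\in\End K$ be induced by the dot on $F_r$. By (W2) we have $F_{r\pm1}L(\mu)=0$. So by (A1), the dots on $F_{r+1}$ and $F_{r-1}$ also equal $y$. The elements $b_{r\pm2}$ vanish on $L(\mu)$ and commute with $E_r$ and $F_r$. Hence $b_{r+2}=b_{r-2}=y$ on $K$, by (W3). On the other hand, \eqref{bub} gives $b_{r+2}=\varsigma\xi_1$ and $b_{r-2}=\xi_3$. Therefore
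\begin{equation}\label{key}
\xi_1+\xi_3=(1+\varsigma)\,y\quad\text{on }K .
\end{equation}

\emph{Type $B$.} By (W2), the dot is nonzero on $F_rL(\mu)$, and its image contains the socle $L(r,r+1,-r,-r)$. Applying $F_{r+1}$, $F_{r-1}$ and $E_r$ in turn produces composition factors labelled
\[
(r,r+2,-r,-r),\qquad(r,r+2,-r,-r+1),\qquad(r,r+2,-r-1,-r+1).
\]
So $\Hom(P',yK)\ne0$. By \eqref{key}, $\xi_1+\xi_3$ acts nontrivially on $\Hom(P',K)$. This action factors through $\Hom(P'',K)$, so $c\ne0$.

\emph{Type $C$.} The class of $P_1=P(r,r,-r-1,-r-1)$ is a single monomial, and $P(\mu)$ is a summand of $F_r^2P_1$. At $q=1$, the class $[YF_r^2P_1]$ involves only the signs $(+,+,-,-)$ and is invariant under $s_1$ and $s_3$. So it is a multiple of $[P']$, and $K$ is a quotient of a sum of copies of $P'$. As $K$ is self-dual, every simple submodule of $K$ is isomorphic to the head of $P'$.

Suppose that $\varphi:P''\to K$ is nonzero. Then $\varphi\psi\ne0$ for some $\psi:P'\to P''$. But $\varphi$ lifts to a sum of copies of $P'$, so $\varphi\psi$ is divisible by $\xi_1+\xi_3$. By \eqref{key} this element kills $K$, a contradiction. Hence $c=0$.
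\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemma~\ref{decomp}, the coefficient of $v_\mu$ in $[P(\zeta)]$ at $q=1$ is $4-c$. Lemma~\ref{split} gives $d^B_{\mu\zeta}=3$ and $d^C_{\mu\zeta}=4$ for all large $N$. The weight $\zeta$ satisfies \eqref{suff}. By Theorem~\ref{main} and \eqref{BD}, the multiplicity $[M(\mu):L(\zeta)]$ for $\mf q(4)$ is $d^C_{\mu\zeta}$.
\end{proof}

\begin{rem}
In both types, $[XP'']-f_r^{(2)}v_{(r,r,-r-1,-r-1)}$ is bar-invariant and congruent to $v_\zeta$ modulo terms of positive degree. It is therefore the canonical basis vector of $\zeta$, and its coefficient at $v_\mu$ is $2q^2+q^4$. So the canonical bases of types $B$ and $C$ also give the wrong value $3$, although this coefficient is positive.
\end{rem}

\end{document}
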